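\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\simplex}{\triangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\title[Limits of real irrational toric varieties]{Limits of Real Irrational Toric Varieties via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postinghel, Sottile, and Villamizar proved that any sequence of torus translates of a real irrational toric variety has a subsequence converging to a toric degeneration in the Hausdorff metric. We give a short proof that works directly with the monomial parametrization. An orthogonal projection finds the limit, and the bound $\log n$ on the entropy of a distribution on $n$ points forces the translates to approach it.
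\end{abstract}

\maketitle

\section*{Introduction}

The monomials with exponents in a finite set $\calA\subset\R^d$ map the positive orthant to the simplex $\simplex^\calA$ of probability distributions on $\calA$. The closure of the image is the real irrational toric variety $X_\calA$. Rescaling the coordinates by a weight $w\in\R^\calA_>$ gives a translate $w.X_\calA$. Questions about B\'ezier patches~\cite{CGS,GSZ} lead one to ask what becomes of these translates when the weights grow extreme.

Along a coset of a one-parameter subgroup, the translates converge to a toric degeneration $X(\calS,w)$. This is a union of translated toric varieties indexed by the faces of a regular subdivision $\calS$ of $\calA$. For $\calA\subset\Z^d$, Garc\'ia-Puente, Sottile, and Zhu~\cite{GSZ} deduced from results of Kapranov, Sturmfels, and Zelevinsky~\cite{KSZ1,KSZ2} that there are no other limits. Postinghel, Sottile, and Villamizar~\cite[Th.~3.3]{PSV} proved the following statement for arbitrary real exponents.\medskip

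\noindent{\bf Theorem~\ref{Th:main}.}
{\it Let $\calA\subset\R^d$ be finite. Any sequence $\{w_i\}$ in $\R^\calA_>$ has a subsequence along which $w_i.X_\calA$ converges in the Hausdorff metric to $X(\calS,w)$, for some regular subdivision $\calS$ of $\calA$ and some $w\in\R^\calA_>$.}\medskip

Their proof locates $\calS$ through a study of sequences in the cones of the secondary fan. It then establishes convergence in three steps, using the binomial equations of $X_\calA$ and the minimal nonfaces of $\calS$. Pir and Sottile~\cite{PS} built on this result, showing that the space of all limits is homeomorphic to the secondary polytope by means of a theory of irrational toric varieties associated to fans.

Our proof uses neither the secondary fan, nor equations for $X_\calA$, nor Birch's Theorem on the moment map. We attach to each lifting function $\lambda\in\R^\calA$ a number, its \emph{gap}. After passing to a subsequence and subtracting a convergent sequence, the logarithms of the weights induce a fixed subdivision and have gaps tending to infinity (Lemma~\ref{L:split}). One chain of inequalities shows that $e^\lambda.X_\calA$ lies within $2\log|\calA|/\gap(\lambda)$ of the degeneration given by $\lambda$ (Lemma~\ref{L:entropy}), and an explicit formula gives the approximation in the other direction (Lemma~\ref{L:approx}). The argument also yields the one-parameter limits, which we do not assume.

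These ingredients have antecedents. A splitting of the logarithms is used in~\cite[\S~4.1]{PSV}, and subsequence arguments of this kind are standard for polyhedral compactifications of vector spaces; see~\cite[Prop.~3.2.8]{Ch} and~\cite[Lem.~3.9]{JS}. The inequality behind Lemma~\ref{L:entropy} is a form of the elementary ``slow rate'' bound for the entropic penalty in linear programming~\cite[Prop.~1]{Weed}, and our gap is analogous to the suboptimality gap in that paper. Sturmfels, Telen, Vialard, and von Renesse~\cite[\S~2]{STVR} relate this penalty to the degeneration of a toric variety to a regular triangulation, for integer exponents and a fixed generic cost vector. Our contribution is to observe that the entropy bound controls a whole translate in terms of the gap alone, and that this is enough to treat arbitrary sequences of weights.

Section~\ref{S:comb} introduces the gap and proves the splitting lemma. Section~\ref{S:toric} recalls Hausdorff limits and the varieties involved. In Section~\ref{S:degen} we state a convergence criterion and deduce Theorem~\ref{Th:main} from it, and in Section~\ref{S:proof} we prove the criterion.

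\section{Combinatorics of lifting functions}\label{S:comb}

We regard elements of $\R^\calA$ as functions on the nonempty finite set $\calA$, and we apply $\exp$ and $\log$ coordinatewise. All objects below are defined in terms of the restrictions of affine functions to $\calA$. We may therefore replace $\R^d$ by the affine span of $\calA$, and we assume from now on that $\calA$ affinely spans $\R^d$.

\subsection{Regular subdivisions and gaps}
A function $\lambda\in\R^\calA$ induces a \emph{regular subdivision} $\calS_\lambda$ of $\calA$. Its \emph{faces} are the nonempty sets
\[
  \{\ba\in\calA\mid \ell(\ba)=\lambda(\ba)\}\,,
  \qquad\mbox{where $\ell$ is affine and $\ell\geq\lambda$ on $\calA$}\,.
\]
They record the upper faces of the convex hull of the graph of $\lambda$. A \emph{facet} is a face that affinely spans $\R^d$. We use only two basic properties of a subdivision~\cite[Ch.~2]{DLRS}: each face is contained in a facet, and the convex hulls of the facets cover $\conv(\calA)$.

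For a facet $\calF$ of $\calS_\lambda$, let $\lambda^\calF$ be the unique affine function that agrees with $\lambda$ on $\calF$. The difference $\lambda^\calF-\lambda$ is zero on $\calF$ and positive on $\calA\smallsetminus\calF$. Define
\begin{equation}\label{Eq:gap}
  \gap(\lambda)\ :=\ \min\bigl\{\lambda^\calF(\ba)-\lambda(\ba) \mid
     \calF\mbox{ a facet of }\calS_\lambda,\ \ba\in\calA\smallsetminus\calF\bigr\}\ >\ 0\,,
\end{equation}
with the conventions that $\min\emptyset=\infty$ and $1/\infty=0$.

\subsection{Sequences of lifting functions}

\begin{lemma}\label{L:split}
After passing to a subsequence, any sequence $\{v_i\}$ in $\R^\calA$ may be written as $v_i=\lambda_i+b_i$, where $\{b_i\}$ converges, $\gap(\lambda_i)\to\infty$, and $\calS_{\lambda_i}$ does not depend on $i$.
\end{lemma}

\begin{proof}
For an affine basis $\calB\subset\calA$ and $v\in\R^\calA$, let $v^\calB$ be the affine function that agrees with $v$ on $\calB$. Let $\Phi$ be the finite set of linear forms
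\[
  v\ \longmapsto\ v^\calB(\ba)-v(\ba)\,,
  \qquad\mbox{for $\calB\subset\calA$ an affine basis and $\ba\in\calA$}\,.
\]
Pass to a subsequence along which $\varphi(v_i)$ has a limit in $[-\infty,\infty]$ for each $\varphi\in\Phi$. Let $\Phi_0$ consist of the forms whose limit is finite, let $K\subset\R^\calA$ be their common kernel, and write
\[
   v_i\ =\ \lambda_i+b_i\qquad\mbox{with}\quad\lambda_i\in K\quad\mbox{and}\quad b_i\in K^\perp\,.
\]
The forms in $\Phi_0$ span the dual space of $K^\perp$, and $\varphi(b_i)=\varphi(v_i)$ converges for each of them. Hence $\{b_i\}$ converges. It follows that $|\varphi(\lambda_i)|\to\infty$ for each $\varphi\in\Phi\smallsetminus\Phi_0$.

Since every facet contains an affine basis, each number in the minimum~\eqref{Eq:gap} for $\lambda_i$ equals $\varphi(\lambda_i)$ for some $\varphi\in\Phi$. This number is nonzero and $\lambda_i\in K$, so $\varphi\notin\Phi_0$. Therefore
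\[
   \gap(\lambda_i)\ \geq\ \min_{\varphi\in\Phi\smallsetminus\Phi_0}|\varphi(\lambda_i)|\ \longrightarrow\ \infty\,.
\]
As $\calA$ has finitely many subdivisions, $\calS_{\lambda_i}$ is constant along a further subsequence.
\end{proof}

\section{Toric varieties in the simplex}\label{S:toric}

Let $\simplex^\calA\subset\R^\calA$ be the set of nonnegative vectors with coordinate sum $1$, and measure distances with the $\ell_1$-norm $\|\cdot\|$. For $w\in\R^\calA_>$ and $z\in\simplex^\calA$, let $w.z$ be the point of $\simplex^\calA$ proportional to $(w_\ba z_\ba\mid\ba\in\calA)$. This is a continuous action of the positive torus $\R^\calA_>$.

\subsection{Hausdorff limits}\label{S:Hausdorff}
Nonempty closed sets $Y_i\subset\simplex^\calA$ converge to a nonempty closed set $Y$ in the \emph{Hausdorff metric} when
\begin{equation}\label{Eq:Hausdorff}
   \sup_{z\in Y_i}\dist(z,Y)\ \to\ 0
   \qquad\mbox{and}\qquad
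   \sup_{y\in Y}\dist(y,Y_i)\ \to\ 0\,.
\end{equation}
For the second condition it suffices that $\dist(y,Y_i)\to0$ for each $y$ in a dense subset of $Y$. Indeed, by compactness that subset contains a finite $\epsilon$-net of $Y$ for every $\epsilon>0$.

If $Y_i\to Y$, and $c_i\to w$ in $\R^\calA_>$, then $c_i.Y_i\to w.Y$. This holds because the action is uniformly continuous on the compact set $\{w,c_1,c_2,\dotsc\}\times\simplex^\calA$.

\subsection{Toric varieties and their complexes}
For $f\in\R^\calA$ and a nonempty subset $\calF\subset\calA$, let $[e^f]_\calF$ be the point of $\simplex^\calA$ that is proportional to $e^f$ on $\calF$ and is zero elsewhere. If $\emptyset\neq\calG\subset\calF$, and functions $g_i$ vanish on $\calG$ and tend to $+\infty$ on $\calF\smallsetminus\calG$, then
\begin{equation}\label{Eq:pointLimit}
   \lim_{i\to\infty}\,[e^{f-g_i}]_\calF\ =\ [e^f]_\calG\,.
\end{equation}
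The \emph{real irrational toric variety} $X_\calF\subset\simplex^\calA$ is the closure of
\[
   X^\circ_\calF\ :=\ \{\,[e^h]_\calF\mid h\mbox{ affine}\,\}\,.
\]
This is the usual monomial parametrization, as the functions $e^{h}$ are exactly the functions $\ba\mapsto x_0x^\ba$ with $x_0>0$ and $x\in\R^d_>$. For a regular subdivision $\calS=\calS_\lambda$ and $w\in\R^\calA_>$, set
\[
   X(\calS)\ :=\ \bigcup_{\calF\text{ a face of }\calS}X_\calF
   \qquad\mbox{and}\qquad
   X(\calS,w)\ :=\ w.X(\calS)\,.
\]

Only the facets are needed in this union. To see this, let $\calG$ be the face defined by an affine function $\ell\geq\lambda$, and let $\calF\supset\calG$ be a facet. The affine function $g:=\ell-\lambda^\calF$ is zero on $\calG$ and positive on $\calF\smallsetminus\calG$, so~\eqref{Eq:pointLimit} with $f$ affine and $g_i=ig$ gives $X_\calG\subset X_\calF$. Thus the points $[e^h]_\calF$, for $\calF$ a facet and $h$ affine, are dense in $X(\calS)$.

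\section{Toric degenerations}\label{S:degen}

We state a criterion for the convergence of translates, to be proved in Section~\ref{S:proof}, and draw its consequences.

\begin{theorem}\label{Th:criterion}
Suppose that the functions $\lambda_i\in\R^\calA$ all induce the subdivision $\calS$, that $\gap(\lambda_i)\to\infty$, and that $c_i\to w$ in $\R^\calA_>$. Then
\[
   \lim_{i\to\infty}\,(c_ie^{\lambda_i}).X_\calA\ =\ X(\calS,w)\,.
\]
\end{theorem}

For $t>0$ we have $\calS_{t\lambda}=\calS_\lambda$ and $\gap(t\lambda)=t\gap(\lambda)$. The criterion therefore shows that $(we^{t\lambda}).X_\calA\to X(\calS_\lambda,w)$ as $t\to\infty$, which is~\cite[Th.~3.2]{PSV}. So the sets $X(\calS,w)$ are exactly the \emph{toric degenerations} of $X_\calA$, that is, its limits along cosets of one-parameter subgroups. The main theorem shows that every Hausdorff limit of translates is one of these.

\begin{theorem}\label{Th:main}
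Let $\calA\subset\R^d$ be finite. Any sequence $\{w_i\}$ in $\R^\calA_>$ has a subsequence along which $w_i.X_\calA$ converges in the Hausdorff metric to $X(\calS,w)$, for some regular subdivision $\calS$ of $\calA$ and some $w\in\R^\calA_>$.
\end{theorem}

\begin{proof}
Pass to a subsequence and write $\log w_i=\lambda_i+b_i$ as in Lemma~\ref{L:split}. Then apply Theorem~\ref{Th:criterion} with $\calS:=\calS_{\lambda_i}$, $c_i:=e^{b_i}$, and $w:=\exp(\lim b_i)$.
\end{proof}

\begin{example}
Let $\calA=\{(0,0),(1,0),(1,1),(\frac12,\frac32),(0,1)\}$ and consider the weights given by
\[
  \log w_i\ =\ (-i-\tfrac1i,\,-i-1,\,0,\,0,\,0)\,,
\]
which are studied in~\cite[Ex.~4.3]{PSV}. Take $\lambda_i=(-i,-i,0,0,0)$ and $b_i=(-\frac1i,-1,0,0,0)$. The subdivision $\calS$ induced by $\lambda_i$ has two facets, the unit square and the triangle above it. Their affine functions are $(x,y)\mapsto i(y-1)$ and $0$, so $\gap(\lambda_i)=i/2$. By Theorem~\ref{Th:criterion}, the translates converge to $X(\calS,w)$ with $w=(1,e^{-1},1,1,1)$. This agrees with the limit computed there from five binomials.
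\end{example}

\section{Convergence of torus translates}\label{S:proof}

We prove Theorem~\ref{Th:criterion} in two steps, one for each condition in~\eqref{Eq:Hausdorff}.

\begin{lemma}\label{L:entropy}
For every $\lambda\in\R^\calA$ and every $z\in e^\lambda.X_\calA$,
\[
   \dist\bigl(z,X(\calS_\lambda)\bigr)\ \leq\ \frac{2\log|\calA|}{\gap(\lambda)}\,.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $z\in e^\lambda.X^\circ_\calA$. Absorbing the normalizing constant into the affine function, we have $z=e^{\lambda-\ell}$ with $\ell$ affine. No coordinate of $z$ exceeds $1$, so $\ell\geq\lambda$ on $\calA$.

Choose a facet $\calF$ of $\calS_\lambda$ whose convex hull contains the point $p:=\sum_{\ba\in\calA}z_\ba\ba$. On $\calF$ we have $\lambda^\calF=\lambda\leq\ell$, and hence $\lambda^\calF(p)\leq\ell(p)$. Since affine functions commute with convex combinations, this gives the first inequality in
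\begin{equation}\label{Eq:entropy}
  \sum_{\ba\in\calA}z_\ba\bigl(\lambda^\calF(\ba)-\lambda(\ba)\bigr)
  \ \leq\ \sum_{\ba\in\calA}z_\ba\bigl(\ell(\ba)-\lambda(\ba)\bigr)
  \ =\ \sum_{\ba\in\calA}z_\ba\log\frac1{z_\ba}
  \ \leq\ \log|\calA|\,.
\end{equation}
The last inequality is the concavity of the logarithm. In the first sum, the coefficient of $z_\ba$ is zero for $\ba\in\calF$ and is at least $\gap(\lambda)$ otherwise. Thus
\[
   m\ :=\ \sum_{\ba\in\calA\smallsetminus\calF}z_\ba\ \leq\ \frac{\log|\calA|}{\gap(\lambda)}\,.
\]
The point $y:=[e^{\lambda^\calF-\ell}]_\calF$ lies in $X_\calF\subset X(\calS_\lambda)$. It equals $z/(1-m)$ on $\calF$ and is zero elsewhere, so $\|y-z\|=2m$.
\end{proof}

\begin{lemma}\label{L:approx}
Let $\lambda_i$ and $\calS$ be as in Theorem~\ref{Th:criterion}. If $\calF$ is a facet of $\calS$ and $h$ is affine, then $[e^h]_\calF$ is the limit of a sequence of points $z_i\in e^{\lambda_i}.X_\calA$.
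\end{lemma}

\begin{proof}
The function $g_i:=\lambda_i^\calF-\lambda_i$ is zero on $\calF$ and is at least $\gap(\lambda_i)$ on $\calA\smallsetminus\calF$. Set
\[
   z_i\ :=\ [e^{h-g_i}]_\calA\ =\ e^{\lambda_i}.[e^{h-\lambda_i^\calF}]_\calA\ \in\ e^{\lambda_i}.X_\calA\,.
\]
Then $z_i\to[e^h]_\calF$ by~\eqref{Eq:pointLimit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:criterion}]
Let $Y_i:=e^{\lambda_i}.X_\calA$ and $Y:=X(\calS)$. Lemma~\ref{L:entropy} gives the first condition in~\eqref{Eq:Hausdorff}. Lemma~\ref{L:approx} gives the second, as the points $[e^h]_\calF$ are dense in $Y$. Hence $Y_i\to Y$, and so $c_i.Y_i\to w.Y=X(\calS,w)$, as noted in \S~\ref{S:Hausdorff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch}
C.~Charignon, \emph{Compactifications polygonales d'un immeuble affine}, arXiv:0903.0502.

\bibitem{CGS}
G.~Craciun, L.~D. Garc\'ia-Puente, and F.~Sottile, \emph{Some geometrical aspects of control points for toric patches}, Mathematical Methods for Curves and Surfaces, Lecture Notes in Comput. Sci., vol.~5862, Springer, 2010, pp.~111--135.

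\bibitem{DLRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: Structures for algorithms and applications}, Algorithms and Computation in Mathematics, vol.~25, Springer, 2010.

\bibitem{GSZ}
L.~D. Garc\'ia-Puente, F.~Sottile, and C.~Zhu, \emph{Toric degenerations of B\'ezier patches}, ACM Trans. Graph. \textbf{30} (2011), no.~5, Art.~110.

\bibitem{JS}
L.~Ji and A.-S. Schilling, \emph{Polyhedral horofunction compactification as a polyhedral ball}, arXiv:1607.00564.

\bibitem{KSZ1}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky, \emph{Quotients of toric varieties}, Math. Ann. \textbf{290} (1991), 643--655.

\bibitem{KSZ2}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.

\bibitem{PS}
A.~F. Pir and F.~Sottile, \emph{Irrational toric varieties and secondary polytopes}, Discrete Comput. Geom. \textbf{67} (2022), 1053--1079.

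\bibitem{PSV}
E.~Postinghel, F.~Sottile, and N.~Villamizar, \emph{Degenerations of real irrational toric varieties}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 223--241; arXiv:1312.3834.

\bibitem{STVR}
B.~Sturmfels, S.~Telen, F.-X. Vialard, and M.~von Renesse, \emph{Toric geometry of entropic regularization}, arXiv:2202.01571.

\bibitem{Weed}
J.~Weed, \emph{An explicit analysis of the entropic penalty in linear programming}, Proceedings of the 31st Conference on Learning Theory, PMLR \textbf{75} (2018), 1841--1855; arXiv:1806.01879.

\end{thebibliography}

\end{document}
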